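\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\rv}{{\rm v}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of codimension four regularity]{A short proof of codimension four regularity for generalized Einstein structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
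We give short proofs of the codimension $4$ theorem and the $L^2$ curvature estimate of Fu, Naber and Streets for noncollapsed manifolds with bounded generalized Ricci curvature. The proofs start from Cheeger--Colding theory and Anderson's $\eps$-regularity theorem. They contain the theorems of Cheeger--Naber and Jiang--Naber as special cases.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete connected Riemannian manifold, $n\ge2$, and let $H=\sum_{j=1}^nH_j$, where $H_j$ is a $j$-form. Write $H^2(V,W)=\langle\iota_VH,\iota_WH\rangle$, and fix quadratic expressions $Q_1(H),Q_2(H)$ built from the metric, interior products and wedge products. Fu, Naber and Streets \cite{FNS} attach to the pair $(g,H)$ the generalized Ricci tensor
\[
\RC=\left(\Ric-\tfrac14H^2,\ dH+Q_1(H),\ d^*H+Q_2(H)\right),
\]
and call the pair generalized Einstein when $\RC=0$. For a three-form and $Q_1=Q_2=0$, this is the Ricci-flat equation of a Bismut connection. A bound on $\RC$ gives a lower bound on $\Ric$, but no immediate upper bound. We reprove the two main results of \cite{FNS}.

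\begin{thm}\label{t:codim4}
Suppose $(M_i^n,g_i,H_i,p_i)$ satisfy $|\RC|\le n-1$ and $\Vol(B_1(p_i))>\rv>0$, and converge to $(X,p)$ in the pointed Gromov--Hausdorff sense. Then the singular set $\cS\subset X$ is closed and $\dim\cS\le n-4$.
\end{thm}

\begin{thm}\label{t:L2}
If $(M^n,g,H,p)$ satisfies $|\RC|\le n-1$ and $\Vol(B_1(p))>\rv>0$, then
\[
\fint_{B_1(p)}\left(|\Rm|^2+|H|^4+|\nabla H|^2\right)\le C(n,\rv).
\]
\end{thm}

All constants may depend on $Q_1$ and $Q_2$. As in the scaling law and the proofs of \cite{FNS}, $H$ has no component of degree $0$. This convention is necessary, since for $Q_1=Q_2=0$ a large constant function on $\R^n$ would violate Theorem \ref{t:L2}.

For $H=0$ these theorems are due to Cheeger--Naber \cite{CN15} and Jiang--Naber \cite{JN}, respectively. The proof of Theorem \ref{t:codim4} in \cite{FNS} quotes the slicing theorem of \cite{CN15}. That theorem rests on the transformation theorem, which is proved by a long contradiction argument and an induction over the forms $du^1\wedge\dots\wedge du^\ell$. The proof of Theorem \ref{t:L2} in \cite{FNS} also uses quantitative stratification \cite{CN13}, the neck structure and neck decomposition theorems \cite{CJN}, the $\mathcal H$-volume estimates of \cite{JN}, and a superconvexity estimate for $H$. Related work, such as \cite{ZZ,HZ}, follows the same schemes. We assume none of these results. Three arguments take their place.

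\begin{enumerate}
\item Let $A$ be the Gram matrix of a harmonic splitting map. At the first scale where the normalized Hessian energy reaches $\eps$, the oscillation of $A$ in $L^{n/(n-1)}$ is of order $\eps$, rather than $\sqrt\eps$. We may therefore linearize $\sqrt{\det A}$, and the slicing theorem follows from the Bochner formula.
\item On a neck region, the tensors $H$, $\Rm$ and $\nabla du$ all approximately solve $(d+d^*)\alpha=0$. A power $|\alpha|^\gamma$ with $\gamma<1$ is then almost subharmonic, and one integration by parts sums all three over every scale.
\item We blow up a counterexample with the largest possible volume ratio. It consists of a single neck, so no neck decomposition is needed.
\end{enumerate}

Much of the framework is borrowed. The mass bound for $\Delta\sqrt{\det A}$, the covering argument for slices, the blowup along a level set and the exclusion of $\mathbb{RP}^2$ come from \cite{CN15}; see also \cite{CCT}. Lemmas \ref{l:reg} and \ref{l:rigid} are versions of results in \cite{FNS}, and are proved again here. Neck regions with a Lipschitz radius, the use of splitting maps and induction on scales to bound their size, and induction on the volume ratio come from \cite{NV,JN,CJN}. Subharmonicity of $|\alpha|^\gamma$ goes back to Stein--Weiss \cite{SW}. Refined Kato inequalities give curvature decay in \cite{BKN,SU}, and one also enters the superconvexity estimate of \cite{JN}.

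\section{Preliminaries and an $\eps$-regularity result}

To \emph{rescale $B_r(x)$ to unit size} means to replace $g$ by $r^{-2}g$, $H_j$ by $r^{1-j}H_j$, and any harmonic map $u$ by $u/r$. This multiplies $|H|$ by $r$ and $|\RC|$ by $r^2$. The definition of $\RC$ gives
\begin{equation}\label{e:basic}
\Ric\ge-|\RC|g,\qquad |H|^2\le C(|\Ric|+|\RC|),\qquad |\Ric|+|dH|+|d^*H|\le C(|H|^2+|\RC|).
\end{equation}
We pass to subsequences freely and often drop the index $i$. The symbol $o(1)$ denotes a quantity tending to $0$ as $i\to\infty$, uniformly in the points and balls under discussion.

\subsection{Results used without proof}

Put $\cV_r(x)=\Vol(B_r(x))/\omega_nr^n$, and let $\cV_0(x)$ and $\cV_\infty(X)$ be its limits as $r\to0$ and $r\to\infty$. A \emph{blowup sequence} is a convergent pointed sequence with $|\RC|\le\delta_i\to0$ whose limit $X$, a \emph{blowup limit}, has $\cV_\infty(X)>0$. Tangent cones of the spaces in Theorem \ref{t:codim4} are blowup limits. In a blowup sequence, rescaling balls of bounded radius at bounded distance from $p_i$ produces another blowup sequence. By volume comparison this does not decrease $\cV_\infty$.

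We use the following facts about limits with a lower Ricci bound \cite{Co,CC96,CC97}.

\begin{enumerate}
\item[(L1)] A limit of Hausdorff dimension $n$ is noncollapsed. In a noncollapsed limit, volumes of balls converge, and tangent cones are metric cones over connected spaces. A point $x$ is \emph{regular} if some tangent cone is $\R^n$, or equivalently if $\cV_0(x)=1$. A tangent cone which splits off $\R^{n-1}$ is $\R^n$. The set of points at which no tangent cone splits off $\R^{k+1}$ has dimension at most $k$.
\item[(L2)] Lines in a blowup limit $X$ split off isometrically. If $\cV_r(z)$ is constant in $r$, then $X$ is a metric cone with vertex $z$, and $X=\R^n$ if the constant is $1$. Two distinct vertices lie on a line. Hence the vertices of a cone $X$ form the set $\R^k\times\{o\}$ in the splitting $X=\R^k\times C(Y)$ with $k$ maximal.
\item[(L3)] For a harmonic map $u$ into $\R^k$, write $A=(\langle\nabla u^a,\nabla u^b\rangle)$. If a blowup limit is $\R^k\times Y$, then on any fixed ball there are harmonic maps $u_i$, converging uniformly to the projection, with $|\nabla u_i|\le C$ and $\int|A-I|\to0$. Conversely, suppose harmonic maps with $u_i(p_i)=0$ satisfy $|\nabla u_i|\le C$ and $\int(|A-I|+|\nabla^2u_i|^2)\to0$ on every fixed ball. Then the limit is $\R^k\times Y$, and $u_i$ converges to the projection.
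\end{enumerate}

The next estimates hold on any fixed bounded region of a blowup sequence for large $i$. Their constants depend only on $n$ and a lower bound for $\cV_\infty$; see \cite{CC96,LY,SC,SY}.

\begin{enumerate}
\item[(L4)] There are smooth cutoffs $0\le\phi\le1$, equal to $1$ on $B_r(x)$ and supported in $B_{3r/2}(x)$, with $r|\nabla\phi|+r^2|\Delta\phi|\le C$. On balls we have the Cheng--Yau gradient estimate, the mean value inequality for $f\ge0$ with $\Delta f\ge-2r^{-2}f$, and the Sobolev--Poincar\'e inequality from $W^{1,1}$ to $L^{n/(n-1)}$. For $n\ge3$, the Dirichlet Green's function of a smooth domain $\Omega\subset B_{2r}(x)$ satisfies $G(y,z)\le Cd(y,z)^{2-n}$. If $B_{r/10}(y)\subset\Omega$, then also $|\nabla_yG(y,z)|\le Cd(y,z)^{1-n}$.
\end{enumerate}

Finally, we use Anderson's theorem \cite{An}. Suppose $|\Ric|\le\Lambda$ on $B_1(x)$, and $\cV_r(y)\ge1-\eps(n)$ for every ball $B_r(y)\subset B_1(x)$. Then a ball of definite radius about $x$ carries harmonic coordinates in which $g$ has uniform $C^{1,\alpha}$ and $W^{2,q}$ bounds, for all $\alpha<1$ and $q<\infty$.

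When $\Ric\ge-\delta g$ and $u$ is harmonic, the Bochner formula says that
\begin{equation}\label{e:E}
E:=\tfrac12\Delta A+\delta A=\left(\langle\nabla^2u^a,\nabla^2u^b\rangle+(\Ric+\delta g)(\nabla u^a,\nabla u^b)\right)
\end{equation}
is a nonnegative matrix. Put $F=\tr E+\delta$. If $|\nabla u|\le C$, then $|\nabla^2u|^2+|\Delta A|\le CF$. Integrating \eqref{e:E} against a cutoff shows that, along a blowup sequence,
\begin{equation}\label{e:F}
\text{if $A$ tends to a constant matrix in $L^1(B_{2r}(x))$, then }\int_{B_r(x)}F\to0.
\end{equation}

\subsection{The regularity scale}

\begin{defn}
Let $\rho(x)$ be the supremum of those $r$ for which $|H|^2+|\RC|\le r^{-2}$ on $B_r(x)$, and $B_r(x)$ carries harmonic coordinates with $|g_{ab}-\delta_{ab}|+r|\partial g_{ab}|\le10^{-2n}$.
\end{defn}

The function $\rho$ is positive, scales as a length, and is $1$-Lipschitz unless it is identically infinite. In these coordinates, the formula for $\Ric$ and the operator $d+d^*$ are elliptic. So \eqref{e:basic} gives scale invariant $W^{2,q}$ bounds for $g$ and $W^{1,q}$ bounds for $H$ on smaller balls. In particular,
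\begin{equation}\label{e:regball}
\int_{B_{\rho(x)/2}(x)}|\Rm|^2\le C\rho(x)^{n-4}.
\end{equation}

\begin{lemma}\label{l:reg}
In the setting of Theorem \ref{t:codim4}, let $x_i\to x\in X$.
\begin{enumerate}
\item If $x$ is singular, then $\rho(x_i)\to0$. If $x$ is regular, then $\liminf\rho(x_i)>0$. Thus the regular set is open, and on it $g_i$ subconverges in $C^{1,\alpha}$ and $H_i$ in $C^\alpha$.
\item For a blowup sequence, the limit pair is smooth and generalized Einstein on the regular set, and $g_i$ converges there in $W^{2,q}_{\rm loc}$. If $B_r(x)$ is a Euclidean ball, then $\liminf\rho(x_i)\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho(x_i)\ge c>0$ along a subsequence, then the charts converge and $x$ is regular. Conversely, let $x$ be regular. By volume convergence and comparison, $\cV_{r_i}(z_i)\to1$ whenever $z_i\to x$ and $r_i\to0$.

We claim that $|H_i|$ is uniformly bounded on a ball of fixed radius about $x_i$. Otherwise there are $z_i\to x$ with $r_i:=|H_i(z_i)|^{-1}\to0$. As long as possible, replace $z_i$ by a point of $B_{r_i}(z_i)$ where $|H_i|$ is more than twice as large. This process stops, and it moves $z_i$ by at most twice the initial $r_i$. We may therefore assume $|H_i|\le2/r_i$ on $B_{r_i}(z_i)$.

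Rescale this ball to unit size. The spaces converge to $\R^n$, and $\Ric$ is bounded on the unit ball. By Anderson's theorem and elliptic estimates, near the center $g_i$ converges in $C^{1,\alpha}$ and weakly in $W^{2,q}$, while $H_i$ converges uniformly. In the limit $0=\Ric=\frac14H^2$, although $|H|=1$ at the center. This proves the claim. Now $\Ric$ is bounded near $x_i$, and Anderson's theorem gives (1).

For (2), the limit solves $\RC=0$ weakly, and is smooth by bootstrapping in harmonic coordinates. The Ricci tensors converge locally uniformly, so the metrics converge strongly in $W^{2,q}$. On a Euclidean ball the limit of $H_i$ vanishes. Solving the Dirichlet problem with linear boundary values then gives the required charts on every smaller ball.
\end{proof}

\section{Codimension $4$ regularity}

We first record two rigidity statements and prove the slicing theorem. We then exclude singularities of codimension $2$ and $3$, and derive an integral estimate for $\rho$.

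\subsection{Rigidity of products and cones}

The maps $Q_1,Q_2$ are $O(n)$-equivariant. Applying the reflection in $V^\perp$ and the map $-I$, we see that
\begin{enumerate}
\item[(q1)] if $\iota_VH=0$, then $\iota_VQ_1(H)=\iota_VQ_2(H)=0$;
\item[(q2)] if $H$ has pure degree, then $Q_1(H)$ and $Q_2(H)$ have only components of even degree.
\end{enumerate}

\begin{lemma}\label{l:rigid}
Let $X$ be a blowup limit.
\begin{enumerate}
\item If $X=\R^{n-2}\times Y$ has no singular points, then $X=\R^n$.
\item If $X=\R^{n-m}\times C(Y)$ with $m\in\{3,4\}$, and $X$ is regular away from $\R^{n-m}\times\{o\}$, then $Y=S^{m-1}/\Gamma$ is a spherical space form.
\end{enumerate}
\end{lemma}

\begin{proof}
On the regular set, the linear coordinates and the squared radius of the cone have constant Laplacian. They are therefore smooth, and so is $Y$. Note also that $\Ric(V,V)=0$ forces $\iota_VH=0$.

(1) Here $H=H_1+H_2$ takes values in $\Lambda^*T^*Y$. Both $\Ric$ and $H_2^2$ are multiples of $g_Y$. Hence so is $H_1\otimes H_1$, and $H_1=0$. By (q2), $d^*H_2=0$, so $|H_2|$ is constant along $Y$. Thus $Y$ has constant nonnegative curvature. As it has quadratic area growth, it is the plane.

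(2) Let $V$ be $\partial_r$ or a coordinate field of $\R^{n-m}$. Then $\iota_VH=0$, and by (q1) the Lie derivative of $H$ along $V$ is $\iota_VdH=0$. So $H$ is pulled back from $Y$, and $|H_j|^2$ is homogeneous of degree $-2j$ in $r$. The scalar curvature $\frac14\tr H^2$ is homogeneous of degree $-2$, so $H=H_1$.

By (q1) and (q2), $Q_1(H)$ and $Q_2(H)$ are functions, and by equivariance they are constant multiples of $|H|^2$. Hence $dH=0$ and $d^*H=c|H|^2$. The closed manifold $Y$ has $\Ric_Y\ge(m-2)g_Y>0$, so $b_1(Y)=0$. Therefore $H=df$ with $\Delta_Yf=-c|\nabla f|^2$, and $f$ is constant by the strong maximum principle. Now $\Ric_Y=(m-2)g_Y$, which in dimension $2$ or $3$ means constant curvature $1$.
\end{proof}

\subsection{The slicing theorem}

This subsection uses only the lower Ricci bound. Let $n\ge3$, let a blowup sequence converge to $\R^{n-2}\times Y$, and take $u=u_i:B_5(p_i)\to\R^{n-2}$ from (L3). For $x\in B_1(p_i)$ and $r\le1$, put
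\[
A_r(x)=\fint_{B_r(x)}A,\qquad e(x,r)=r^2\fint_{B_r(x)}\tr\left(A_r(x)^{-1}E\right).
\]
For large $i$ the matrix $A_r(x)$ is positive definite, by unique continuation. The quantity $e$ is continuous in $r$. It is unchanged by rescaling and by invertible linear changes of $u$. Suppose $e(x,r)\le\eps$, and normalize $u$ so that $A_r(x)=I$. Since $|\nabla A|\le2|\nabla u||\nabla^2u|$, the Poincar\'e inequality gives
\begin{equation}\label{e:slow}
\fint_{B_r(x)}|A-I|\le C\sqrt\eps,\qquad\text{and so}\qquad|A_s(x)-I|\le C\sqrt\eps\quad\text{for }r/2\le s\le r.
\end{equation}

\begin{thm}\label{t:slice}
Fix $\eps>0$, and let $Z_i$ be the set of $x\in B_1(p_i)$ such that $e(x,r)\ge\eps$ for some $r\le1$. Then the Lebesgue measure $|u_i(Z_i)|$ tends to $0$.
\end{thm}

\begin{proof}
We may assume $\eps$ is small. The constants below do not depend on $\eps$ or $i$. Put $\omega=du^1\wedge\dots\wedge du^{n-2}$ and $J=|\omega|=\sqrt{\det A}$. The rough Laplacian of $du^a$ is $\Ric(du^a)$, so
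\[
\langle\Delta\omega,\omega\rangle\ge-(n-2)\delta|\omega|^2-C|\nabla^2u|^2|\omega|.
\]
By Kato's inequality, $\Delta J+CF$ is a nonnegative measure. Test it with a cutoff $\phi$ for $B_2(p_i)$. Using $\int J\Delta\phi=\int(J-1)\Delta\phi\to0$ and \eqref{e:F}, we obtain
\begin{equation}\label{e:mass}
|\Delta J|(B_2(p_i))\to0.
\end{equation}

Put $R=\eps^{-2}$. For large $i$ we have $\delta_i\le\eps^2$, and $e(x,r)<\eps$ whenever $1/(10R)\le r\le1$. For $x\in Z_i$, let $r_x$ be the largest radius with $e(x,r_x)=\eps$. We claim that
\begin{equation}\label{e:key}
|u(B_{10r_x}(x))|\le C\eps^{-1}|\Delta J|(B_{2r_x}(x)).
\end{equation}
The theorem follows from \eqref{e:mass}, \eqref{e:key} and the Vitali covering lemma.

Rescalings and linear changes of $u$ multiply both sides of \eqref{e:key} by the same factor. So assume $r_x=1$ and $A_1(x)=I$, and write $B_s=B_s(x)$. Now $\delta R^2\le\eps^2$, $e(x,1)=\eps$, and $e(x,s)\le\eps$ for $1\le s\le10R$. Iterating \eqref{e:slow} gives $A_s(x)\le2s^{1/2}I$ in this range. By \eqref{e:E} and the mean value inequality for $\tr A$,
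\begin{equation}\label{e:growth}
\sup_{B_s}|A|\le Cs^{1/2},\qquad\int_{B_s}|\Delta A|\le C\eps s^{n-3/2}\qquad(1\le s\le4R).
\end{equation}
In particular, the left side of \eqref{e:key} is at most $C$.

On a smooth domain $B_R\subset\Omega\subset B_{2R}$, write $A=A'+A''$, where $A'$ is harmonic and $A''$ vanishes on $\partial\Omega$. The maximum principle and the gradient estimate give $|\nabla A'|\le CR^{-1/2}=C\eps$ on $B_2$. The Green's function estimate and \eqref{e:growth} give
\[
\int_{B_2}|\nabla A''|\le C\int_\Omega(1+d(x,z))^{1-n}|\Delta A|(z)\,dz\le C\eps\sum_{j\ge0}2^{-j/2}.
\]
Hence, with $q=n/(n-1)\in(1,2)$, the Sobolev--Poincar\'e inequality yields
\[
\|A-I\|_{L^q(B_2)}\le C\eps.
\]
Since $A$ is bounded on $B_2$, we have $|J-1-\frac12\tr(A-I)|\le C|A-I|^q$ there. With $\phi$ a cutoff for $B_1$, it follows that
\begin{align*}
C|\Delta J|(B_2)\ge\int(J-1)\Delta\phi&\ge\tfrac12\int\tr(A-I)\,\Delta\phi-C\eps^q\\
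&=\int\phi\,(\tr E-\delta\tr A)-C\eps^q\ \ge\ \eps\Vol(B_1)-C\eps^q.
\end{align*}
For small $\eps$ the last expression is at least $\eps/C$, which proves \eqref{e:key}.
\end{proof}

\subsection{Excluding singularities of codimension $2$}

\begin{prop}\label{p:codim2}
A blowup limit of the form $X=\R^{n-2}\times C(Y)$ is $\R^n$.
\end{prop}

\begin{proof}
We will use the following observation twice. Suppose harmonic maps $v_i$ converge to the projection $\R^k\times Y'\to\R^k$ of a blowup limit, and $s_i\to0$. Near a regular point the convergence is $C^1$. So, by the implicit function theorem,
\begin{equation}\label{e:open}
\text{every regular point of $\{0\}\times Y'$ is a limit of points of $v_i^{-1}(s_i)$.}
\end{equation}

By (L1), $X$ is regular away from $\R^{n-2}\times\{o\}$. Suppose the vertex $p=(0,o)$ is singular. Apply Theorem \ref{t:slice} with $\eps=\eps_i$ tending to $0$ slowly, and choose $s_i\to0$ outside $u_i(Z_i)$. (If $n=2$, then $u_i$ is constant and no choice is needed.) By \eqref{e:open}, the level sets $u_i^{-1}(s_i)$ contain points converging to $p$. Let $x_i$ minimize $\rho$ on $u_i^{-1}(s_i)\cap\overline B_{1/2}(p_i)$, and put $r_i=\rho(x_i)$. Lemma \ref{l:reg} shows that $r_i\to0$, and then that $x_i\to p$.

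Rescale $B_{r_i}(x_i)$ to unit size, and let $v_i$ be the rescaling of $A_{r_i}(x_i)^{-1/2}(u_i-s_i)$. Since $x_i\notin Z_i$, we have $e(x_i,\cdot)<\eps_i$ at every scale. By \eqref{e:slow} and the mean value inequality, $v_i$ satisfies the converse part of (L3). Thus the limit is $\R^{n-2}\times Y'$, and $v_i$ converges to the projection.

The points of $\{0\}\times Y'$ which are limits of points of $v_i^{-1}(0)$ form a nonempty closed set. They are regular, because $\rho\ge1$ on $v_i^{-1}(0)$ at bounded distance from $x_i$. By \eqref{e:open}, this set is exactly the regular part of $\{0\}\times Y'$, so it is also open. Since $Y'$ is connected, the limit has no singular points, and it is $\R^n$ by Lemma \ref{l:rigid}. Lemma \ref{l:reg}(2) now contradicts $\rho(x_i)=1$.
\end{proof}

\subsection{Excluding singularities of codimension $3$}

\begin{prop}\label{p:codim3}
A blowup limit of the form $\R^{n-3}\times C(Y)$ is $\R^n$. A blowup limit of the form $\R^{n-4}\times C(Y)$ is $\R^{n-4}\times\R^4/\Gamma$, where $\Gamma\subset O(4)$ acts freely on $S^3$.
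\end{prop}

\begin{proof}
In the first case, tangent cones away from $\R^{n-3}\times\{o\}$ split off $\R^{n-2}$. By Proposition \ref{p:codim2} and Lemma \ref{l:rigid}, $Y$ is $S^2$ or $\mathbb{RP}^2$. Take $u_i$ from (L3), and regular values $s_i\to0$. The convergence is $C^1$ near the cross section $\{0\}\times\{r=1\}$. So for large $i$, the smooth $3$-manifold $u_i^{-1}(s_i)$ contains a copy of $Y$ close to this cross section, which bounds the compact part of $u_i^{-1}(s_i)$ inside it. The boundary of a compact $3$-manifold has even Euler characteristic, so $Y=S^2$.

In the second case, the first statement shows that the points away from $\R^{n-4}\times\{o\}$ are regular. Lemma \ref{l:rigid} then applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:codim4}]
The singular set is closed by Lemma \ref{l:reg}. Tangent cones are blowup limits. By Propositions \ref{p:codim2} and \ref{p:codim3}, $\cS$ is empty if $n\le3$, and for $n\ge4$ no tangent cone at a point of $\cS$ splits off $\R^{n-3}$. Now apply (L1).
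\end{proof}

\subsection{An effective estimate}

For bounded Ricci curvature, the next estimate was obtained in \cite{CN13,CN15} from quantitative stratification. The usual compactness and iteration argument of geometric measure theory is enough.

\begin{lemma}\label{l:mink}
Let $n\ge4$ and $0<q<4$. Under the hypotheses of Theorem \ref{t:L2},
\[
\int_{B_r(x)}\rho^{-q}\le C(n,\rv,q,R)\,r^{n-q}\qquad\text{for }x\in B_R(p),\ r\le R.
\]
\end{lemma}

\begin{proof}
Consider the balls $B_r(x)$ with $r\le1$ and $d(p,x)+2r\le R+2$. We claim there is $\tau=\tau(n,\rv,q,R)>0$ such that $B_r(x)\cap\{\rho<\tau r\}$ is covered by finitely many balls $B_{r_j}(x_j)$ with
\[
x_j\in B_{3r/2}(x),\qquad r_j\le r/4,\qquad\sum r_j^{n-q}\le\tfrac12r^{n-q}.
\]
Otherwise, rescale a sequence of counterexamples with $\tau\to0$ and pass to a limit. By Theorem \ref{t:codim4}, the compact set $\cS\cap\overline B_1$ has such a cover, with strict inequalities. Transfer this cover to the sequence. By Lemma \ref{l:reg}, $\rho$ is uniformly bounded below on the rest of the unit ball, which is a contradiction.

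Let $K$ be the supremum of $r^{q-n}\int_{B_r(x)}\rho^{-q}$ over our family of balls. It is finite because $\rho$ is locally bounded below. The balls $B_{r_j}(x_j)$ belong to the family, so $K\le C\tau^{-q}+K/2$. Larger radii follow by covering.
\end{proof}

\section{The $L^2$ curvature estimate}

From now on $n\ge4$, unless stated otherwise. The proof of Theorem \ref{t:L2} has three parts.
\begin{enumerate}
\item If the core of a neck has bounded size, then curvature and Hessian are summably small around it (Proposition \ref{p:sum}).
\item The Hessian estimate shows that a splitting map does not degenerate on most of the core. This bounds the size of the core (Theorem \ref{t:neck}).
\item An extremal counterexample is a single neck, whose core carries a negligible fraction of the curvature (Section \ref{ss:proof}).
\end{enumerate}

\subsection{Neck regions}

Fix $N\ge1$. A \emph{model} is a space $\R^{n-4}\times\R^4/\Gamma$, where $\Gamma\subset O(4)$ acts freely on $S^3$ and $|\Gamma|\le N$. The trivial group is allowed. There are finitely many models. Fix $\lambda=\lambda(N)\in(0,1/100)$ so that, in every model, each point at distance at least $1/10$ from the singular set is the center of a Euclidean ball of radius $50\lambda$.

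We call $B_r(x)$ \emph{$\delta$-modeled} if $B_{r/\delta}(x)$ is within pointed Gromov--Hausdorff distance $\delta r$ of a ball of the same radius in a model. The center of the latter ball is arbitrary.

\begin{defn}
A \emph{$\delta$-neck} on $B_r(p)$ is a $\lambda$-Lipschitz function $\ell:M\to[0,\infty)$ such that, with $b=\max(\rho,\ell)$,
\begin{enumerate}
\item[(n1)] $r^2|\RC|\le\delta$ and $b(p)\le r$;
\item[(n2)] $B_s(y)$ is $\delta$-modeled whenever $y\in B_{100r}(p)$ and $b(y)<s\le200r$.
\end{enumerate}
Its \emph{core} is $L=\{\rho<2\ell\}$, and its \emph{packing measure} is $d\nu=1_L\,b^{-4}\,d\!\Vol$.
\end{defn}

\begin{thm}\label{t:neck}
There are $\delta>0$ and $C_0$, depending only on $n$ and $N$, such that every $\delta$-neck on $B_r(p)$ satisfies
\begin{equation}\label{e:neck}
\nu(B_r(p))+\int_{B_r(p)\setminus L}|\Rm|^2\le C_0r^{n-4}.
\end{equation}
\end{thm}

Until this theorem is proved, we consider a sequence of $\delta_i$-necks on $B_1(p_i)$ with $\delta_i\to0$, and write $B_s=B_s(p_i)$. By (n2) and (L1), this is a blowup sequence converging to a model. The model is singular, since $\rho(p_i)\le1$. Take $u:B_{60}\to\R^{n-4}$ from (L3); for $n=4$ this map is constant. As $b\ge\rho$ is $1$-Lipschitz, Lemma \ref{l:mink} gives
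\begin{equation}\label{e:bq}
\int_{B_s(y)}b^{-q}\le C(q)\,s^n\max(s,b(y))^{-q}\qquad(y\in B_{10},\ s\le20,\ 0<q<4).
\end{equation}

\begin{lemma}\label{l:affine}
Let $y_i\in B_{10}$ and $b(y_i)\le s_i\le20$, and rescale $B_{s_i}(y_i)$ to unit size. Then the spaces subconverge to a model, and $u-u(y_i)$ subconverges to a map whose lift to $\R^n$ is affine. If the model is singular, this map factors through $\R^{n-4}$. Moreover, in the original scale, $s_i^2\fint_{B_{s_i}(y_i)}F\to0$.
\end{lemma}

\begin{proof}
The limit is a model by (n2). If $s_i\not\to0$, the limit map comes from the original projection. If $s_i\to0$, it is globally Lipschitz and harmonic on the regular set. Its lift to $\R^n$ is then harmonic across the codimension $4$ axis, and is affine by Liouville's theorem. A $\Gamma$-invariant affine map factors through $\R^{n-4}$ when $\Gamma$ is nontrivial. Finally, $A$ is bounded and converges to a constant on the regular set, so \eqref{e:F} applies.
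\end{proof}

\subsection{A summable estimate}

Put $\gamma=\frac{n-2}{n-1}<1$. Let $D_0=d+d^*$ be the Euclidean operator, acting componentwise on vector-valued forms.

\begin{lemma}\label{l:kato}
A vector-valued form $\alpha\in L^2$ on a Euclidean ball can be written $\alpha=\alpha'+\alpha''$, where $|\alpha'|^\gamma$ is subharmonic and $\|\alpha''\|_{L^2}\le C\|D_0\alpha\|_{H^{-1}}$.
\end{lemma}

\begin{proof}
Solve $D_0^2\xi=-\Delta\xi=D_0\alpha$ with $\xi\in H^1_0$, and put $\alpha''=D_0\xi$. Then $D_0\alpha'=0$, so $\alpha'$ is harmonic. In any orthonormal coordinates, $D_0=\sum c_j\partial_j$ with each $c_j$ an orthogonal matrix. Hence $|\partial_1\alpha'|\le\sum_{j>1}|\partial_j\alpha'|$. Taking $\partial_1$ along $\nabla|\alpha'|$ gives $|\nabla\alpha'|^2\ge\frac n{n-1}|\nabla|\alpha'||^2$. Where $\alpha'\ne0$, therefore,
\[
\Delta|\alpha'|^\gamma=\gamma|\alpha'|^{\gamma-2}\left(|\nabla\alpha'|^2-(2-\gamma)|\nabla|\alpha'||^2\right)\ge0.
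\]
At zeros of $\alpha'$ the sub-mean value property is trivial.
\end{proof}

\begin{prop}\label{p:sum}
If $\nu(B_6)$ stays bounded, then
\[
\int_{B_4\setminus L}|\Rm|^2+\int_{B_4}b^{-2}F\to0.
\]
\end{prop}

\begin{proof}
\emph{Step 1: A covering.} Choose a maximal family of points $y_k\in B_8$ for which the balls $B_{b_k/1000}(y_k)$ are disjoint, where $b_k=b(y_k)\le9$. The family is finite. Put $W_k=B_{b_k/100}(y_k)$ and $W_k^*=B_{b_k/10}(y_k)$. Since $b$ is $1$-Lipschitz, the balls $B_{b_k/200}(y_k)$ cover $B_8$. Each $W_k^*$ meets boundedly many others, all of comparable radius. Normalizing cutoffs gives a partition of unity $\chi_k$ on $B_8$, supported in $W_k$, with $b_k|\nabla\chi_k|+b_k^2|\Delta\chi_k|\le C$. By \eqref{e:bq},
\begin{equation}\label{e:sumq}
\sum_kb_k^{n-q}\le C(q)\qquad(0<q<4).
\end{equation}

Call a set of indices \emph{sparse} if $\sum b_k^{n-4}$ over that set is bounded independently of $i$. Average over $t\in(5,6)$ and use \eqref{e:sumq} with $q=3$. This gives a $t$ for which the indices with $W_k^*\cap\partial B_t\ne\emptyset$ are sparse. If $\rho(y_k)\le\ell(y_k)$, then $W_k^*\subset L$ and $\nu(W_k^*)\ge b_k^{n-4}/C$. So the indices with $\rho(y_k)\le\ell(y_k)$ and $W_k^*\subset B_t$ are also sparse. Let
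\[
\cI=\{k:\ W_k^*\subset B_t,\ \ell(y_k)<\rho(y_k)\}.
\]
Call $k\in\cI$ \emph{deep} if every $W_m$ which meets $W_k^*$ has $m\in\cI$, and \emph{shallow} otherwise. A shallow index is adjacent to one of the two sparse sets above. Hence the shallow indices are sparse.

\emph{Step 2: Local estimates.} Let $\alpha$ be one of $H$, $\Rm$ and $\nabla du$, viewed as a tensor-valued form of degree $\ast$, $2$ or $1$, respectively. Give $\Rm$ the weight $w=2$, and the other two the weight $w=1$. For $k\in\cI$, put
\[
[\alpha]_k=b_k^w\Big(\fint_{W_k^*}|\alpha|^2\Big)^{1/2}.
\]
Here $b_k=\rho(y_k)$. Any sequence of the balls $B_{b_k}(y_k)$, rescaled to unit size, subconverges to a regular ball in a model. The chart in the definition of $\rho$ rules out short geodesic loops, so the concentric ball of half the radius is Euclidean. By Lemmas \ref{l:reg} and \ref{l:affine}, there is thus $\eps=\eps_i\to0$ with the following properties. For every $k\in\cI$, we have $[\alpha]_k\le\eps$, and $b_k|H|\le\eps$ on $W_k^*$. Also, after rescaling to $b_k=1$, the ball $W_k^*$ has coordinates in which $g$ is $\eps$-close in $C^1$ to the Euclidean metric.

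Let $D=d^\nabla+(d^\nabla)^*$. By \eqref{e:basic}, the Bianchi identities and the harmonicity of $u$,
\[
|DH|\le C(|H|^2+\delta),\qquad D\Rm=\nabla*\Ric,\qquad|D\nabla du|\le C|\Rm|,
\]
where $\nabla*\Ric$ denotes a linear combination of components of $\nabla\Ric$. In the rescaled chart, $(D-D_0)\alpha$ has $H^{-1}$ norm at most $C\eps[\alpha]_k$. So on the Euclidean ball $B'$ of radius $1/20$ about $y_k$, which satisfies $W_k\Subset B'\Subset W_k^*$,
\[
\|D_0\alpha\|_{H^{-1}}\le C(\eps[\alpha]_k+\tau_k),\qquad
\tau_k=\begin{cases}\delta b_k^2,&\alpha=H,\\ [H]_k+\delta b_k^2,&\alpha=\Rm,\\ [\Rm]_k,&\alpha=\nabla du.\end{cases}
\]
Put $\eta_k=\eps^\gamma[\alpha]_k^\gamma+\tau_k^\gamma$, and decompose $\alpha$ on $B'$ by Lemma \ref{l:kato}. Since $\big||\alpha|^\gamma-|\alpha'|^\gamma\big|\le|\alpha''|^\gamma$, the function $|\alpha|^\gamma$ is within $C\eta_k$, in $L^2(B')$, of the subharmonic function $|\alpha'|^\gamma$. The mean value inequality for the latter gives, in the original scale,
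\begin{equation}\label{e:mvi}
b_k^{w\gamma}\Big(\fint_{W_k}|\alpha|^2\Big)^{\gamma/2}\le C\fint_{W_k^*}(b^w|\alpha|)^\gamma+C\eta_k.
\end{equation}

Let $\Phi\ge0$ be the Green's potential of $b^{w\gamma-4}$ on a smooth domain between $B_7$ and $B_8$. Since $0<w\gamma<2$, summing \eqref{e:bq} over dyadic scales gives
\[
-\Delta\Phi=b^{w\gamma-4},\qquad\Phi+b|\nabla\Phi|\le Cb^{w\gamma-2}\qquad\text{on }B_6.
\]
This is the step that requires $\gamma<1$. In the rescaled chart, $\psi=b_k^{2-w\gamma}\chi_k\Phi$ is nonnegative and compactly supported, with bounded Laplacian. Hence it is bounded in $W^{2,2}$. The Euclidean integral $\int|\alpha'|^\gamma\Delta\psi$ is nonnegative. Replacing $\alpha'$ by $\alpha$, and the Euclidean norm, Laplacian and volume by those of $g$, changes it by at most $C\eta_k$. In the original scale this reads
\begin{equation}\label{e:sub}
-\int|\alpha|^\gamma\Delta(\chi_k\Phi)\le Cb_k^{n-4}\eta_k.
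\end{equation}

\emph{Step 3: Summation.} Put $\Psi=\sum_{k\in\cI}\chi_k\Phi$, and let $U$ be the union of the deep balls $W_k^*$. On $U$ we have $-\Delta\Psi=b^{w\gamma-4}$. The rest of the support of $\Psi$ is covered by shallow balls $W_k$, on which $|\Delta\Psi|\le Cb^{w\gamma-4}$. The shallow indices are sparse and $[\alpha]_k\le\eps$, so summing \eqref{e:sub} gives
\[
\int_Ub^{w\gamma-4}|\alpha|^\gamma\le C\sum_{k\in\cI}b_k^{n-4}\eta_k+C\eps^\gamma.
\]
Let $\sigma(\alpha)=\sum_{k\in\cI}b_k^{n-4}[\alpha]_k^\gamma$, a finite sum. Shallow indices contribute at most $C\eps^\gamma$ to it. Each deep $W_k^*$ is covered by boundedly many $W_m$ with $m\in\cI$. Use \eqref{e:mvi} for the deep $m$, and $[\alpha]_m\le\eps$ for the shallow ones. Together with the last inequality, this gives
\[
\sigma(\alpha)\le C\eps^\gamma\sigma(\alpha)+C\sum_{k\in\cI}b_k^{n-4}\tau_k^\gamma+C\eps^\gamma.
\]
For large $i$ the first term on the right is absorbed. By \eqref{e:sumq}, $\sum b_k^{n-4}(\delta b_k^2)^\gamma\le C\delta^\gamma$. We conclude in turn that $\sigma(H)\to0$, $\sigma(\Rm)\to0$ and $\sigma(\nabla du)\to0$.

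\emph{Step 4: Conclusion.} If $W_k$ meets $B_4$, then $W_k^*\subset B_5$. So either $k\in\cI$, or $W_k\subset L$ and $k$ lies in a sparse set. As $[\alpha]_k\le1$ for $k\in\cI$, we obtain $\int_{B_4\setminus L}|\Rm|^2\le C\sigma(\Rm)\to0$. Next, $F\le|\nabla du|^2+C|\Rm|+C\delta$. So the balls with $k\in\cI$ contribute at most $C(\sigma(\nabla du)+\sigma(\Rm)+\delta)$ to $\int_{B_4}b^{-2}F$. By Lemma \ref{l:affine}, each of the other balls contributes $o(1)b_k^{n-4}$, and these terms sum to $o(1)$.
\end{proof}

\subsection{The size of the core}

\begin{proof}[Proof of Theorem \ref{t:neck}]
The constant $C_0=C_0(n,\lambda)$ will be fixed at the end. Suppose \eqref{e:neck} fails for a sequence of $\delta_i$-necks with $\delta_i\to0$. A neck on $B_r(p)$ is also a neck on every $B_s(x)$ with $b(x)\le s$ and $d(p,x)+100s\le100r$. The radii of these balls are bounded below. Among those that violate \eqref{e:neck}, choose one whose radius is less than twice the infimum, and rescale it to be $B_1$. Then $\nu(B_s(y))\le C_0s^{n-4}$ whenever $y\in B_{50}$ and $b(y)\le s\le1/2$.

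It follows that
\[
\nu(B_s(y))\le Cs^n\max(s,b(y))^{-4}\qquad(y\in B_{10},\ s\le10).
\]
Indeed, let $s\le1/4$. If $b(y)\le2s$, use the bound on $B_{2s}(y)$. If $b(y)>2s$, then $b\ge b(y)/2$ on $B_s(y)$. Larger $s$ follow by covering. Thus Proposition \ref{p:sum} applies, and a dyadic sum gives $\int_{B_1}d(x,y)^{2-n}d\nu(x)\le Cb(y)^{-2}$ for $y\in B_4$. These constants depend on $C_0$, but they will only multiply terms that tend to $0$. Put
\[
P(x)=\int_{B_4}d(x,y)^{2-n}F(y)\,dy.
\]
Then $\int_{B_1}P\,d\nu\le C\int_{B_4}b^{-2}F\to0$. So there are sets $L'\subset L\cap B_1$ with $\nu(B_1\setminus L')\to0$ and $\sup_{L'}P\to0$.

On a smooth domain between $B_{7/2}$ and $B_4$, write $A-I=A'+A''$, where $A'$ is harmonic and $A''$ has zero boundary values. Then $|A''|\le CP$. Both $A-I$ and $P$ tend to $0$ in $L^1$, so $A'\to0$ uniformly on $B_3$. Since $\fint_{B_s(x)}d(z,y)^{2-n}dz\le Cd(x,y)^{2-n}$, we obtain
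\begin{equation}\label{e:nondeg}
\fint_{B_s(x)}|A-I|\le CP(x)+o(1)=o(1)\qquad(x\in L',\ s\le2).
\end{equation}

We claim that, for large $i$,
\begin{equation}\label{e:bilip}
|u(x)-u(y)|\ge\tfrac12d(x,y)\qquad\text{if }x,y\in L'\text{ and }d(x,y)\ge\ell(x)/(20\lambda).
\end{equation}
Take a sequence of counterexamples, and rescale so that $d(x,y)=1$. Then $\ell(x),\ell(y)\le21\lambda$, so $b(x),b(y)\le42\lambda$ by the definition of $L$. Apply Lemma \ref{l:affine}. By Lemma \ref{l:reg}(2) and the choice of $\lambda$, the limit model is singular, and the limits of $x$ and $y$ lie within $1/10$ of its singular set. Their projections to $\R^{n-4}$ are therefore at distance at least $4/5$. By \eqref{e:nondeg}, the limit of $u$ is this projection followed by an isometry. This contradiction proves \eqref{e:bilip}.

By the Vitali lemma, there are $x_j\in L'$ such that, with $\ell_j=\ell(x_j)\le2$, the balls $B_{\ell_j/(20\lambda)}(x_j)$ are disjoint and the balls $B_{\ell_j/(4\lambda)}(x_j)$ cover $L'$. By \eqref{e:bilip}, the balls of radius $\ell_j/(80\lambda)$ about $u(x_j)$ in $\R^{n-4}$ are disjoint. As $u(B_1)$ has diameter at most $3$, we get $\sum\ell_j^{n-4}\le C(n,\lambda)$. (For $n=4$, \eqref{e:bilip} says there is at most one $x_j$.) On $B_{\ell_j/(4\lambda)}(x_j)$ we have $b\ge\ell\ge\frac34\ell_j$, so this ball has $\nu$-measure at most $C(n,\lambda)\ell_j^{n-4}$. With Proposition \ref{p:sum}, this gives
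\[
\nu(B_1)+\int_{B_1\setminus L}|\Rm|^2\le C_1(n,\lambda)+o(1),
\]
where $C_1$ does not depend on $C_0$. Taking $C_0=C_1+1$ gives a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:L2}}\label{ss:proof}

We first bound $\int_{B_1(p)}|\Rm|^2$. If $n\le3$, limits have no singular points. By Lemma \ref{l:reg} and compactness, $\rho\ge c(n,\rv)$ on $B_1(p)$, and \eqref{e:regball} gives the bound. So let $n\ge4$, and put
\[
\cE(x,r)=r^{4-n}\int_{B_r(x)}|\Rm|^2.
\]

Call a blowup sequence \emph{concentrating} if $\cE(p_i,1)\to\infty$. Suppose the bound fails. Cover $B_1(p_i)$ by balls whose radius tends to $0$ slowly, and rescale the one with the most curvature. This produces a concentrating sequence. Let $\theta>0$ be the supremum of $\cV_\infty(X)$ over all limits $X$ of concentrating sequences. It is attained, by a diagonal argument and volume convergence. We take $N=1/\theta$ in the definition of a model.

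Choose a concentrating sequence with $\cV_\infty(X)=\theta$. Maximize $\cE(x,r)$ subject to $d(p_i,x)+1000r\le1000$. The maximum exists, since $\cE\to0$ locally uniformly as $r\to0$. Rescale the maximizing ball to be $B_1(p_i)$. The new sequence still has $\cV_\infty=\theta$, and
\begin{equation}\label{e:morrey}
\Theta_i:=\cE(p_i,1)\to\infty,\qquad\cE(x,r)\le\Theta_i\quad\text{for }x\in B_{500}(p_i),\ r\le\tfrac12.
\end{equation}

\vskip 0.1in
\noindent\textbf{Claim.} Suppose $x_i\in B_{200}(p_i)$, $r_i\le1$ and $\cE(x_i,r_i)\ge c\,\Theta_i$ for some $c>0$. Then every limit $(X',x)$ of the rescalings of $B_{r_i}(x_i)$ is a model with a singular point in $\overline B_1(x)$.
\vskip 0.1in

\noindent\textbf{Proof of Claim.} We have $\cV_\infty(X')\ge\theta$. By \eqref{e:morrey}, the measures $\Theta_i^{-1}|\Rm|^2d\!\Vol$ on the rescaled unit balls subconverge to a nonzero measure $\mu$ on $\overline B_1(x)$, with $\mu(B_s(z))\le s^{n-4}$ for $s\le1/2$.

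Let $z\in\operatorname{supp}\mu$ and $z_i\to z$. For every fixed $s$ we have $\int_{B_s(z_i)}|\Rm|^2\to\infty$. So $z$ is singular, by \eqref{e:regball}. Moreover, each tangent cone at $z$ is the limit of a concentrating sequence, and hence $\cV_0(z)\le\theta$. By volume comparison, $\cV_s(z)=\theta$ for all $s$. By (L2), $X'=\R^k\times C(Y)$ with $\operatorname{supp}\mu\subset\R^k\times\{o\}$. The bound $\mu(B_s)\le s^{n-4}$ forces $k\ge n-4$. Proposition \ref{p:codim3} now shows that $X'$ is a model, with $|\Gamma|=1/\theta$. \hfill$\square$
\vskip 0.1in

In particular, $(M_i,p_i)$ converges to a model, and $\rho(p_i)\le1+o(1)$. Fix $\delta$ from Theorem \ref{t:neck}. Let $\cD$ be the set of pairs $(x,r)$ such that $x\in B_{200}(p_i)$, $\rho(x)\le r\le400$, and $B_r(x)$ is not $\delta$-modeled. Because $M_i$ converges to a model, these radii are $o(1)$. The Claim then gives
\begin{equation}\label{e:light}
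\cE(x,5r/\lambda)\le o(1)\,\Theta_i\qquad\text{for all }(x,r)\in\cD.
\end{equation}
Indeed, along a sequence violating \eqref{e:light}, the rescalings would converge to a model, and $B_r(x)$ would eventually be $\delta$-modeled.

Define
\[
\ell(y)=\sup_{(x,r)\in\cD}\big(r-\lambda d(x,y)\big)_+,
\]
with $\ell=0$ if $\cD$ is empty. This function is $\lambda$-Lipschitz and $o(1)$. If $s>b(y)$, then $(y,s)\notin\cD$. So for large $i$, $\ell$ is a $\delta$-neck on $B_2(p_i)$, and Theorem \ref{t:neck} gives
\begin{equation}\label{e:final}
\nu(B_2(p_i))+\int_{B_2(p_i)\setminus L}|\Rm|^2\le C.
\end{equation}

For each $y\in L\cap B_1(p_i)$, choose $(x,r)\in\cD$ with $r-\lambda d(x,y)\ge\ell(y)/2>0$. Then $y\in B_{r/\lambda}(x)\subset B_2(p_i)$, and
\[
\rho(x)\le r\le\ell(x)\le\ell(y)+\lambda d(x,y)\le2r.
\]
Hence $B_{r/10}(x)\subset L$ and $b\le3r$ there, so $\nu(B_{r/10}(x))\ge r^{n-4}/C$. Select disjoint balls $B_{r_j/\lambda}(x_j)$ from this family such that the balls $B_{5r_j/\lambda}(x_j)$ cover $L\cap B_1(p_i)$. By \eqref{e:final}, $\sum r_j^{n-4}\le C$. Combining \eqref{e:light} and \eqref{e:final},
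\[
\Theta_i\le\int_{B_1(p_i)\setminus L}|\Rm|^2+\sum_j\int_{B_{5r_j/\lambda}(x_j)}|\Rm|^2\le C+o(1)\,\Theta_i.
\]
This contradicts $\Theta_i\to\infty$, and proves $\int_{B_1(p)}|\Rm|^2\le C(n,\rv)$.

By volume comparison and covering, the same bound holds on $B_2(p)$. The estimate for $|H|^4$ follows from \eqref{e:basic}. Finally, let $\phi$ be a Lipschitz cutoff for $B_1(p)$, supported in $B_2(p)$. The Weitzenb\"ock formula and \eqref{e:basic} give
\[
\int|\nabla(\phi H)|^2\le\int\Big(|d(\phi H)|^2+|d^*(\phi H)|^2+C|\Rm||\phi H|^2\Big)\le C\int_{B_2(p)}(1+|\Rm|^2)\le C.
\]
Dividing by $\Vol(B_1(p))>\rv$ completes the proof. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{An} M. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).

\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. 97 (1989).

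\bibitem{CC96} J. Cheeger and T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{CC97} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem{CCT} J. Cheeger, T. Colding and G. Tian, \emph{On the singularities of spaces with bounded Ricci curvature}, Geom. Funct. Anal. 12 (2002).

\bibitem{CJN} J. Cheeger, W. Jiang and A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021).

\bibitem{CN13} J. Cheeger and A. Naber, \emph{Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. 191 (2013).

\bibitem{CN15} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension $4$ conjecture}, Ann. of Math. 182 (2015).

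\bibitem{Co} T. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997).

\bibitem{FNS} X. Fu, A. Naber and J. Streets, \emph{Codimension four regularity of generalized Einstein structures}, arXiv preprint, July 2021.

\bibitem{HZ} X. Huang and W. Zhang, \emph{$L^2$ curvature bounds on Ricci flows with bounded scalar curvature up to dimension $7$}, arXiv:2610.10575.

\bibitem{JN} W. Jiang and A. Naber, \emph{$L^2$ curvature bounds on manifolds with bounded Ricci curvature}, Ann. of Math. 193 (2021).

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem{NV} A. Naber and D. Valtorta, \emph{Energy identity for stationary Yang Mills}, Invent. Math. 216 (2019).

\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Lectures on differential geometry}, International Press, 1994.

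\bibitem{SU} P. Smith and K. Uhlenbeck, \emph{Removability of a codimension four singular set for solutions of a Yang Mills Higgs equation with small energy}, arXiv:1811.03135.

\bibitem{SW} E. Stein and G. Weiss, \emph{Generalization of the Cauchy--Riemann equations and representations of the rotation group}, Amer. J. Math. 90 (1968).

\bibitem{ZZ} Q. S. Zhang and M. Zhu, \emph{Bounds on harmonic radius and limits of manifolds with bounded Bakry--\'Emery Ricci curvature}, arXiv:1705.10071.

\end{thebibliography}

\end{document}
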